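\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GSE}{\mathsf{GSE}}
\newcommand{\bal}{{\sf bal}}
\newcommand{\ann}{{\sf ann}}
\newcommand{\bs}{\beta^{\sf s}_\kappa}
\newcommand{\bmom}{\beta^{\sf m}_\kappa}
\newcommand{\hb}{\hat\beta_\kappa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Color symmetry breaking in the Potts spin glass\\ with six or more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Potts spin glass breaks color symmetry at zero temperature for every number of colors $\kappa\ge6$. For $\kappa\ge5$, the symmetric high-temperature phase ends at a point where balanced and unbalanced maximizers coexist. For large $\kappa$, there is a single critical temperature for color symmetry: the transition is of first order, and its inverse temperature is asymptotic to a constant multiple of $\log\kappa$. The zero-temperature result rests on a lower bound for the balanced ground state energy in terms of the noise stability of the Gaussian simplex partition.
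\end{abstract}

\section{Introduction and main results}

Let $\kappa\ge2$, and let $(g_{ij})_{i,j\in[N]}$ be independent standard normal variables. The Potts spin glass assigns to a coloring $\sigma\in[\kappa]^N$ the energy
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j\in[N]}g_{ij}\1\{\sigma_i=\sigma_j\}.
\]
The proportions of the colors form a vector $d(\sigma)$ in the probability simplex $\mathcal D_\kappa$. We write $u=\kappa^{-1}\1$ for its center and call $\sigma$ balanced if $d(\sigma)=u$. By Panchenko \cite{Pan18} and Bates--Sohn \cite[Theorem 1.7 and Lemma E.4]{BS24}, the limit
\[
F(\beta,d)=\lim_{N\to\infty}\frac1N\e\log\sum_{\sigma:\,d(\sigma)=d^N}e^{\beta H_N(\sigma)}
\]
exists along any feasible sequence $d^N\to d$ and is continuous in $d$, and the limiting free energy without constraint is
\begin{equation}\label{eq:max}
F(\beta)=\max_{d\in\mathcal D_\kappa}F(\beta,d).
\end{equation}
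Each $F(\cdot,d)$ is convex and Lipschitz, uniformly in $d$, and $F(\beta,d)/\beta$ is nonincreasing. Set $F^\bal(\beta)=F(\beta,u)$. The limiting ground state energies are
\[
\GSE_\kappa=\lim_{\beta\to\infty}\frac{F(\beta)}\beta
\quad\text{and}\quad
\GSE^\bal_\kappa=\lim_{\beta\to\infty}\frac{F^\bal(\beta)}\beta .
\]
As in \cite{Kim26}, color symmetry is \emph{preserved} at $\beta<\infty$ if $F(\beta)=F^\bal(\beta)$, and at $\beta=\infty$ if $\GSE_\kappa=\GSE^\bal_\kappa$. Otherwise it is \emph{broken}.

Bates--Sohn \cite{BS24} suggested that the symmetry is always preserved. Mourrat \cite{Mou25} disproved this on an interval of temperatures for $\kappa\ge58$. Kim \cite{Kim26} proved that the symmetry is preserved at high temperature, and that it is broken at zero temperature for $\kappa\ge56$. The same paper asks three questions: whether breaking at zero temperature occurs for all $\kappa\ge3$, whether there is a critical temperature, and whether the maximizer in \eqref{eq:max} is unique up to permutations. Our first theorem settles the first question for all but three values of $\kappa$.

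\begin{theorem}\label{thm:zero}
For every $\kappa\ge6$,
\[
\GSE^\bal_\kappa<0.6781<0.6788<\GSE^\bal_4\le\GSE_\kappa .
\]
Hence color symmetry is broken at $\beta=\infty$ and at all sufficiently large finite $\beta$.
\end{theorem}

\begin{remark}
It was conjectured in \cite{Kim26} that $\GSE^\bal_\kappa$ is strictly decreasing in $\kappa\ge2$. This is false, since \eqref{eq:first moment} below gives $\GSE^\bal_2<0.59<\GSE^\bal_4$.
\end{remark}

To describe positive temperatures, let
\[
\hb=\sup\{\beta\ge0:\text{color symmetry is preserved on }[0,\beta]\}.
\]
This is positive by \cite{Kim26}. For $\kappa\ge3$, we also define a spinodal threshold and a second moment threshold,
\[
\bs=\frac{\kappa}{\sqrt{\kappa-2}}\quad\text{and}\quad
\bmom=\Bigl(\frac{\kappa(\kappa-1)\log(\kappa-1)}{\kappa-2}\Bigr)^{1/2}.
\]
Note that $\bs<\bmom$ exactly when $\kappa\ge5$.

\begin{theorem}\label{thm:five}
Let $\kappa\ge5$.
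\begin{enumerate}
\item[(a)] Color symmetry is broken for all $\beta\in[\bs,\bmom)$. If $\kappa\ge11$, it is broken for all $\beta\in[\bs,\infty]$.
\item[(b)] We have $\hb<\bs$. At $\beta=\hb$, the maximum in \eqref{eq:max} is attained both at $u$ and at some $d\ne u$.
\end{enumerate}
\end{theorem}

Part (b) answers the uniqueness question in the negative. Our last theorem answers the question about the critical temperature when $\kappa$ is large. For $A\subseteq[N]$, write $\mathcal H_N(A)=N^{-1/2}\sum_{i,j\in A}g_{ij}$. Let
\[
W_k(t)=\limsup_{N\to\infty}\frac1N\e\max_{A_1,\dots,A_k\text{ disjoint}}\sum_{a=1}^k\bigl(\mathcal H_N(A_a)-t|A_a|\bigr),
\qquad
w=\inf\{t>0:W_k(t)=0\text{ for all }k\}.
\]
Thus $w$ is the largest energy per colored site of a partial coloring. We will see that $0.67<w<1.18$.

\begin{theorem}\label{thm:large}
For all sufficiently large $\kappa$, color symmetry is preserved at $\beta\in[0,\infty]$ if and only if $\beta\le\hb$, and $F$ is not differentiable at $\hb$. Moreover,
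\[
\lim_{\kappa\to\infty}\frac{\hb}{\log\kappa}=\frac1w .
\]
\end{theorem}

For comparison, the symmetric range found in \cite{Kim26} ends at $\beta\sim\sqrt{2\log\kappa}$, and the interval in \cite{Mou25} begins at $\beta\sim\frac{3\sqrt\pi}2\log\kappa$.

\paragraph{Open problems.}
\begin{enumerate}
\item Our bounds do not decide the zero-temperature question for $\kappa\in\{3,4,5\}$. The one-step predictions for $\GSE^\bal_\kappa$ peak at $\kappa=5$ \cite{KS87,RB06}. For these values of $\kappa$, one should therefore not expect to prove breaking by discarding colors.
\item Does the first assertion of Theorem~\ref{thm:large} hold for every $\kappa\ge5$? For $\kappa\ge11$, it remains only to rule out a return of the symmetry in $(\hb,\bs)$.
\end{enumerate}

\subsection{Proof sketch}

The two energies compared in Theorem~\ref{thm:zero} differ by about one percent, so we need a nearly sharp lower bound. The Parisi formula is an infimum, and we bound it from below with a martingale. Run a Brownian motion in $\mathbb R^\kappa$, and follow the conditional probabilities that each coordinate finishes on top. Then change time so that the overlap of this martingale grows linearly. With this clock, the resulting lower bound on the Parisi functional does not depend on the order parameter (Proposition~\ref{prop:bounds}). For $\kappa=4$, Plackett's identity reduces it to a one-dimensional integral. We estimate this integral from a short table of values of elementary functions.

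For Theorem~\ref{thm:five}, we show that the quenched and annealed constrained free energies agree up to fourth order around $u$ (Proposition~\ref{prop:quartic}). The quenched model then inherits the instability and the cubic term of the annealed one.

For Theorem~\ref{thm:large}, we show that an unbalanced maximizer at $\hb$ has a large entropy deficit. Convexity in $\beta$ then keeps it ahead of the balanced model until the zero-temperature bound takes over.

\paragraph{Related work.}
Ferromagnetic order in this model, and the special role of $\kappa>4$, were predicted in \cite{ES83,LE83,SPR95}. Chen \cite{Che25} relates color symmetry to ferromagnetism, and Dey--Kang \cite{DK26} determine the fluctuations at high temperature. By Sen \cite{Sen18}, $\GSE^\bal_\kappa$ governs the Max $\kappa$-cut of random graphs of large degree.

The idea of comparing with a model that has fewer colors is Mourrat's \cite{Mou25}. He used two colors, and observed that the numerical value of the Sherrington--Kirkpatrick (SK) constant would lower $58$ to $21$. Our verification argument comes from the control representation of Auffinger--Chen \cite{AC15}. Martingales with prescribed overlap appear in \cite{EMS21,Mou23}, and a time-changed martingale of Gaussian conditional probabilities was used for rounding by Eldan--Naor \cite{EN19}. The stability function below is that of Frieze--Jerrum \cite{FJ97}. Our upper bound is the one-step bound familiar from \cite{KS87}. Proposition~\ref{prop:quartic} combines the centering of \cite{Kim26} with the quadratic replica coupling of Guerra--Toninelli \cite{GT02}.

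\section{Proof of Theorem~\ref{thm:zero}}\label{sec:zero}

Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function, $\|\cdot\|$ is the Euclidean or Frobenius norm, and
\[
P=I_\kappa-\kappa^{-1}\1\1^\intercal,\qquad v=\frac{\kappa-1}{\kappa^2}.
\]
Let $g,g'$ be jointly Gaussian standard vectors in $\mathbb R^\kappa$ with $\e g_ag'_b=\rho\1\{a=b\}$. Define
\[
q_\kappa(\rho)=\frac{\kappa\,\p(\arg\max g=\arg\max g')-1}{\kappa-1},\qquad
M_\kappa=\e\max_ag_a,\qquad
p_\kappa(c)=\int_{\mathbb R}\varphi(y-c)\Phi(y)^{\kappa-1}dy .
\]
By the Hermite expansion, $q_\kappa$ is a power series in $\rho$ with nonnegative coefficients, $q_\kappa(0)=0$ and $q_\kappa(1)=1$. In particular, it is an increasing bijection of $[0,1]$.

\begin{proposition}\label{prop:bounds}
For every $\kappa\ge2$ and $c>0$,
\[
\sqrt{\frac2\kappa}\,M_\kappa\int_0^1\sqrt{q_\kappa'(\rho)}\,d\rho
\;\le\;\GSE^\bal_\kappa\;\le\;
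\sqrt{\frac2\kappa}\Bigl(\frac{\log(\kappa p_\kappa(c))}c+\frac{c(\kappa-1)}{4\kappa}\Bigr).
\]
\end{proposition}

\begin{remark}
For $\kappa=2$ we have $q_2(\rho)=\frac2\pi\arcsin\rho$. The lower bound then says that the SK constant $\sqrt2\,\GSE^\bal_2$ is at least $\frac2\pi\int_0^1(1-\rho^2)^{-1/4}d\rho=0.7627\ldots$. Its numerical value is $0.7631\ldots$.
\end{remark}

We need two estimates, which are proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:numbers}
We have $\int_0^1\sqrt{q_4'(\rho)}\,d\rho\ge0.9326$ and $p_6(2)\le0.7586$.
\end{lemma}

We first deduce the theorem from these two statements.

\begin{proof}[\bf Proof of Theorem~\ref{thm:zero}]
The expected maximum of four standard normals is $M_4=3\pi^{-3/2}\arccos(-1/3)$, so $M_4/\sqrt2>0.72787$. Hence
\[
\GSE^\bal_4\ge0.72787\times0.9326>0.6788 .
\]
A coloring with four colors is also a coloring with $\kappa$ colors, so $\GSE_\kappa\ge\GSE^\bal_4$ for $\kappa\ge4$.

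For $\kappa=6,7$, take $c=2$ and use $p_7(2)\le p_6(2)\le0.7586$. This gives
\[
\GSE^\bal_6\le\sqrt{\tfrac13}\bigl(\tfrac12\log4.5516+\tfrac5{12}\bigr)<0.6781,\qquad
\GSE^\bal_7\le\sqrt{\tfrac27}\bigl(\tfrac12\log5.3102+\tfrac37\bigr)<0.676 .
\]
For general $\kappa$, using $p_\kappa\le1$ and optimizing over $c$ recovers the bound of \cite{Kim26},
\begin{equation}\label{eq:first moment}
\GSE^\bal_\kappa\le\kappa^{-1}\sqrt{2(\kappa-1)\log\kappa}.
\end{equation}
The right-hand side is below $0.675$ at $\kappa=8$ and decreases for $\kappa\ge8$. Finally, the claim for large finite $\beta$ follows because $(F(\beta)-F^\bal(\beta))/\beta$ has a positive limit.
\end{proof}

We now recall the Parisi formula of Bates--Sohn. Put $b=2\beta^2/\kappa$. For a nondecreasing step function $\zeta:[0,1)\to[0,1]$, let $\Psi_\zeta$ solve
\begin{equation}\label{eq:pde}
\partial_t\Psi_\zeta+\frac b2\Bigl(\operatorname{tr}(P\nabla^2\Psi_\zeta)+\zeta(t)\|P\nabla\Psi_\zeta\|^2\Bigr)=0,\qquad
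\Psi_\zeta(1,z)=\log\sum_{a\in[\kappa]}e^{z_a}.
\end{equation}
On an interval $[t,t']$ where $\zeta$ equals a constant $m$, this means
\[
\Psi_\zeta(t,z)=\frac1m\log\e\exp\Bigl(m\Psi_\zeta\bigl(t',z+\sqrt{b(t'-t)}\,Pg\bigr)\Bigr),
\]
with a plain expectation when $m=0$. The solution is smooth in $z$ and has bounded gradient. By \cite[Theorem 1.3 and Section 1.4]{BS24},
\begin{equation}\label{eq:parisi}
F^\bal(\beta)=\inf_\zeta\Bigl\{\Psi_\zeta(0,0)-\beta^2v\int_0^1t\zeta(t)\,dt\Bigr\}.
\end{equation}
In their notation, $\zeta$ is the distribution function of the measure $\mu$, and the overlap matrices are $\kappa^{-2}\1\1^\intercal+\kappa^{-1}tP$. The Lagrange multiplier vanishes. The part of the Gaussian field parallel to $\1$ enters only at the outermost level, where it has mean zero, so we have omitted it.

\begin{proof}[\bf Proof of Proposition~\ref{prop:bounds}]
\emph{Lower bound.} Write $q=q_\kappa$ and $J=\int_0^1\sqrt{q'(\rho)}\,d\rho$. Let $(V_\rho)_{\rho\in[0,1]}$ be a standard Brownian motion in $\mathbb R^\kappa$ with filtration $(\mathcal F_\rho)$. Let $S$ be the basis vector indexed by $\arg\max V_1$. Two conditionally independent continuations of $V$ after time $\rho$ have endpoints with correlation $\rho$. Therefore
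\[
\e\bigl\|P\,\e[S\mid\mathcal F_\rho]\bigr\|^2=\p(\arg\max g=\arg\max g')-\kappa^{-1}=(1-\kappa^{-1})\,q(\rho).
\]
For $t\in[0,1]$, set
\[
m_t=\e[S\mid\mathcal F_{q^{-1}(t)}],\qquad B_t=\int_0^{q^{-1}(t)}\sqrt{q'(\rho)}\,dV_\rho .
\]
In the time-changed filtration, $B$ is a standard Brownian motion and $m$ is a martingale ending at $S$. Since $\e[B_1\mid V_1]=JV_1$, we have
\begin{equation}\label{eq:martingale}
\e\|Pm_t\|^2=(1-\kappa^{-1})\,t\quad\text{and}\quad\e[S\cdot PB_1]=JM_\kappa .
\end{equation}

Fix $\zeta$, and let $X_t=\sqrt b\,PB_t+b\int_0^t\zeta(s)Pm_s\,ds$. By It\^o's formula and \eqref{eq:pde}, the drift of $\Psi_\zeta(t,X_t)$ is
\[
b\zeta(t)\Bigl(P\nabla\Psi_\zeta\cdot Pm_t-\tfrac12\|P\nabla\Psi_\zeta\|^2\Bigr)\le\frac b2\zeta(t)\|Pm_t\|^2 .
\]
At the final time, $\Psi_\zeta(1,X_1)\ge S\cdot X_1$. Also $\e[S\cdot Pm_t]=\e\|Pm_t\|^2$. Taking expectations,
\[
\Psi_\zeta(0,0)\ge\sqrt b\,\e[S\cdot PB_1]+\frac b2\int_0^1\zeta(t)\,\e\|Pm_t\|^2dt
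=\sqrt b\,JM_\kappa+\beta^2v\int_0^1t\zeta(t)\,dt,
\]
where we used \eqref{eq:martingale} and $\frac b2(1-\kappa^{-1})=\beta^2v$. The last term cancels the one in \eqref{eq:parisi}, so $F^\bal(\beta)\ge\beta\sqrt{2/\kappa}\,JM_\kappa$.

\emph{Upper bound.} For large $\beta$, take $\zeta\equiv c/\sqrt b$. Then
\[
\Psi_\zeta(0,0)\le\log\kappa+\frac{\sqrt b}c\log\e\,e^{c\max_a(Pg)_a}.
\]
A Gaussian change of measure gives $\e e^{c\max_ag_a}=\kappa e^{c^2/2}p_\kappa(c)$. The average of the coordinates of $g$ is independent of $Pg$ and has variance $1/\kappa$. Hence
\[
\e e^{c\max_a(Pg)_a}=\kappa\,p_\kappa(c)\,e^{c^2(\kappa-1)/(2\kappa)}.
\]
The subtracted term in \eqref{eq:parisi} equals $\sqrt b\,c(\kappa-1)/(4\kappa)$. Divide by $\beta$ and let $\beta\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:five}}\label{sec:five}

Let $D(\cdot\|\cdot)$ denote relative entropy. For $d\in\mathcal D_\kappa$, write $\delta=d-u$ and $K(d)=D(d\|u)$. Following \cite{Kim26}, we use the centered Hamiltonian
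\[
\widetilde H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j\in[N]}g_{ij}\bigl(\1\{\sigma_i=\sigma_j\}-\kappa^{-1}\bigr).
\]
It has the same free energies as $H_N$. Its covariance is $N\|PR(\sigma,\tau)P\|^2$, where $R_{ab}(\sigma,\tau)$ is the fraction of sites with $\sigma_i=a$ and $\tau_i=b$. When $d(\sigma)=d$, its variance is $N(v+(1-2/\kappa)\|\delta\|^2)$. Jensen's inequality therefore gives
\begin{equation}\label{eq:annealed}
F(\beta,d)\le F^\ann(\beta,d):=F^\ann(\beta)-K(d)+\frac{\beta^2}2\Bigl(1-\frac2\kappa\Bigr)\|\delta\|^2,
\qquad F^\ann(\beta):=\log\kappa+\frac{\beta^2v}2 .
\end{equation}
The main step is that this bound is accurate to fourth order near $u$.

\begin{proposition}\label{prop:quartic}
Let $\kappa\ge3$ and $\beta<\bmom$. There is $C<\infty$ such that, for all $d$ in a neighborhood of $u$,
\[
F(\beta,d)\ge F^\ann(\beta,d)-C\|\delta\|^4 .
\]
\end{proposition}

At $d=u$ this gives $F^\bal(\beta)=F^\ann(\beta)$ for $\beta<\bmom$, which is \cite[Proposition 2.1]{Kim26}.

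\begin{proof}[\bf Proof of Theorem~\ref{thm:five}]
(a) We have the expansion
\begin{equation}\label{eq:expansion}
F^\ann(\beta,d)-F^\ann(\beta)=\frac\kappa2\Bigl(\frac{\beta^2}{(\bs)^2}-1\Bigr)\|\delta\|^2+\frac{\kappa^2}6\sum_a\delta_a^3+O(\|\delta\|^4).
\end{equation}
Take $\delta=\eps(e_1-u)$ with $\eps>0$ small, so that $\sum_a\delta_a^3=\eps^3(\kappa-1)(\kappa-2)/\kappa^2>0$. For $\beta\in[\bs,\bmom)$, Proposition~\ref{prop:quartic} then gives $F(\beta,d)>F^\ann(\beta)\ge F^\bal(\beta)$.

Next, for $\kappa\ge4$ and any $\beta_0>0$,
\begin{equation}\label{eq:takeover}
\frac{F^\ann(\beta_0)}{\beta_0}<0.6788\quad\Longrightarrow\quad\text{color symmetry is broken on }[\beta_0,\infty].
\end{equation}
Indeed, $F^\bal(\beta)/\beta\le F^\ann(\beta_0)/\beta_0$ for $\beta\ge\beta_0$, whereas $F(\beta)/\beta\ge\GSE^\bal_4>0.6788$. So for $\kappa\ge11$, it suffices to find such a $\beta_0$ below $\bmom$.

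For $\kappa=11,12$, take $\beta_0=5.3$. Then $\beta_0^2=28.09<28.14<(\bmom)^2$ and $F^\ann(\beta_0)/\beta_0<0.672$. For $\kappa\ge13$, take $\beta_0=\sqrt{\kappa\log\kappa}$. This is below $\bmom$, because
\[
\frac{(\bmom)^2}\kappa>\log(\kappa-1)+\frac1{\kappa-1}>\log\kappa,
\]
and $F^\ann(\beta_0)/\beta_0\le\frac32\sqrt{(\log\kappa)/\kappa}<0.667$.

(b) The set of finite $\beta$ at which the symmetry is broken is open and contains $\bs$. Hence $\hb<\bs$, the symmetry is preserved at $\hb$, and it is broken along some sequence $\beta_n\downarrow\hb$ with $\beta_1<\bs$. Let $d_n$ be a maximizer at $\beta_n$. Then
\[
F^\ann(\beta_n,d_n)\ge F(\beta_n)>F^\bal(\beta_n)=F^\ann(\beta_n).
\]
By \eqref{eq:expansion}, the points $d_n$ stay outside a fixed neighborhood of $u$. By joint continuity of $F(\beta,d)$, any limit point of $(d_n)$ is a maximizer at $\hb$ other than $u$.
\end{proof}

It remains to prove Proposition~\ref{prop:quartic}. We use two entropy inequalities. The first follows from Taylor's formula: for probability vectors $p$ and $d$,
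\begin{equation}\label{eq:taylor}
D(p\|d)\ge\frac{\|p-d\|^2}{2\max_a\max\{p_a,d_a\}}.
\end{equation}
The second is the location of the transition in the Curie--Weiss--Potts model \cite[Theorem 2.1]{EW90}: for $\kappa\ge3$,
\begin{equation}\label{eq:EW}
D(p\|u)\ge c_\kappa\|p-u\|^2,\qquad c_\kappa=\frac{(\kappa-1)\log(\kappa-1)}{\kappa-2}=\frac{(\bmom)^2}\kappa .
\end{equation}
Letting $p\to u$ in \eqref{eq:EW} shows that $c_\kappa\le\kappa/2$.

\begin{lemma}\label{lem:coupling}
Let $c<(\bmom)^2$. If $d$ is close enough to $u$, then every probability matrix $r$ with both marginals equal to $d$ satisfies $D(r\|dd^\intercal)\ge c\|r-dd^\intercal\|^2$.
\end{lemma}

\begin{proof}
Fix $c'\in(c/\kappa,c_\kappa)$. We claim that $D(p\|d)\ge c'\|p-d\|^2$ for all $p$ once $d$ is close to $u$. Otherwise there are counterexamples $(p_n,d_n)\to(p,u)$. This contradicts \eqref{eq:EW} if $p\ne u$, and \eqref{eq:taylor} if $p=u$. Apply the claim to the normalized rows $r_a/d_a$ to get
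\[
D(r\|dd^\intercal)=\sum_ad_aD(r_a/d_a\,\|\,d)\ge\frac{c'}{\max_ad_a}\|r-dd^\intercal\|^2 .
\]
The last constant exceeds $c$ when $d$ is close to $u$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:quartic}]
Choose $\lambda,\eps>0$ such that $c:=(1+\eps)(\beta^2+\lambda)<(\bmom)^2$. By continuity, we may assume that $d$ is rational. Let $r$ have both marginals $d$. The matrix $r-dd^\intercal$ has zero row and column sums, so $PrP=(r-dd^\intercal)+\delta\delta^\intercal$. For $d$ near $u$ and $s\le\beta^2$, Lemma~\ref{lem:coupling} gives
\begin{equation}\label{eq:rate}
(s+\lambda)\|PrP\|^2-D(r\|dd^\intercal)\le C_1\|\delta\|^4,\qquad C_1=(1+\eps^{-1})(\beta^2+\lambda).
\end{equation}

Let $Z_s=\sum_{d(\sigma)=d}\exp(\sqrt s\,\widetilde H_N(\sigma))$, and let $\la\cdot\ra_s$ be the Gibbs average over two replicas. Put
\[
\gamma_N(s)=\frac1N\bigl(\log\e Z_s-\e\log Z_s\bigr).
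\]
Then $\gamma_N(0)=0$, and Gaussian integration by parts gives $\gamma_N'(s)=\frac12\e\la\|PRP\|^2\ra_s$. Applying Jensen's inequality twice,
\begin{align*}
2\lambda\gamma_N'(s)&\le\frac1N\e\log\bigl\la e^{\lambda N\|PRP\|^2}\bigr\ra_s
\le\frac1N\log\e\Bigl[Z_s^2\bigl\la e^{\lambda N\|PRP\|^2}\bigr\ra_s\Bigr]-\frac2N\e\log Z_s\\
&=2\gamma_N(s)+\frac1N\log\e_{\rm unif}\,e^{(s+\lambda)N\|PRP\|^2}.
\end{align*}
Here $\e_{\rm unif}$ averages over independent uniform $\sigma,\tau$ with $d(\sigma)=d(\tau)=d$. Under this law, $R$ takes polynomially many values. By Stirling's formula, each value $r$ has probability at most $N^{O(1)}e^{-ND(r\|dd^\intercal)}$. So by \eqref{eq:rate}, the last term is at most $C_1\|\delta\|^4+o(1)$, uniformly in $s\le\beta^2$. Gronwall's lemma yields $\gamma_N(\beta^2)\le C\|\delta\|^4+o(1)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

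Let $h(x)=-x\log x-(1-x)\log(1-x)$, and define
\[
\Delta_N=\max_{A\subseteq[N]}\Bigl(|\mathcal H_N(A)|-|A|\sqrt{2h(|A|/N)}\Bigr)\ge0 .
\]
There are at most $e^{Nh(n/N)}$ sets of size $n$, and for each of them $\mathcal H_N(A)$ has variance $n^2/N$. A union bound gives $\p(\Delta_N>s)\le2Ne^{-s^2/(2N)}$, so
\begin{equation}\label{eq:subsets}
\e\Delta_N=o(N).
\end{equation}
Thus $w\le\sqrt{2\log2}<1.18$. On the other hand, $W_4(t)\ge\GSE^\bal_4-t$, so $w>0.67$.

\begin{remark}
Since $\sqrt{2h(0.06)}<0.674$, the bound \eqref{eq:subsets} and Theorem~\ref{thm:zero} also show that ground states condense. For every $\kappa\ge4$, with probability tending to one, each ground state gives one color to more than $0.06N$ sites.
\end{remark}

We will use the decomposition
\[
K(d)=\sum_aj(d_a),\qquad j(x)=x\log(\kappa x)-x+\kappa^{-1}\ge0 .
\]
The function $j$ satisfies $j(1/\kappa)=j'(1/\kappa)=0$ and $j''(x)=1/x$.

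\begin{proof}[\bf Proof of Theorem~\ref{thm:large}]
\emph{Step 1: there is a single transition.} For large $\kappa$, the number $\beta_0=2\log\kappa$ satisfies the hypothesis of \eqref{eq:takeover}. So the symmetry is broken on $[\beta_0,\infty]$, and $\hb\le\beta_0$.

Let $d\ne u$ be a maximizer at $\hb$, as provided by Theorem~\ref{thm:five}(b). Then $F(\hb,d)=F^\ann(\hb)$, and \eqref{eq:annealed} and \eqref{eq:taylor} give
\[
\frac{\|\delta\|^2}{2\max_ad_a}\le K(d)\le\frac{\hb^2}2\|\delta\|^2 .
\]
Hence $\max_ad_a\ge\beta_0^{-2}$. For large $\kappa$, it follows that
\[
K(d)\ge j(\beta_0^{-2})\ge\frac1{8\log\kappa}>\frac{\beta_0^2v}2 .
\]
The function $F(\cdot,d)$ is convex and $F(0,d)=\log\kappa-K(d)$. For $\beta\in(\hb,\beta_0]$, it therefore lies above the extension of its chord over $[0,\hb]$. This reads
\[
F(\beta,d)-F^\ann(\beta)\ge(\beta-\hb)\Bigl(\frac{K(d)}{\hb}-\frac{\beta v}2\Bigr)>0 .
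\]
So the symmetry is broken at every $\beta>\hb$. Since $F=F^\ann$ on $[0,\hb]$, the same inequality shows that the right derivative of $F$ at $\hb$ exceeds the left derivative.

\emph{Step 2: upper bound on $\hb$.} Let $0<t<w$, and choose $k$ with $W_k(t)>0$. Put $\beta=(\log\kappa)/t$. Let $A_1,\dots,A_k$ attain the maximum in the definition of $W_k(t)$, and give them the first $k$ colors. Color the complement $B$ uniformly at random with the other $\kappa-k$ colors. The mean energy of $B$ is then $\mathcal H_N(B)/(\kappa-k)$, up to an error of at most $N^{-1/2}\sum_i|g_{ii}|$. The entropy of this random coloring is
\[
|B|\log(\kappa-k)\ge N\log(\kappa-k)-\beta t\sum_a|A_a| .
\]
Jensen's inequality and \eqref{eq:subsets} now give
\[
F(\beta)\ge\log(\kappa-k)+\beta W_k(t)-\frac{2\beta}{\kappa-k}.
\]
For large $\kappa$, this exceeds $F^\ann(\beta)=\log\kappa+o(1)$. Hence $\hb\le(\log\kappa)/t$.

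\emph{Step 3: lower bound on $\hb$.} Let $w<t<t'$ and $\beta\le(\log\kappa)/t'$, and set $\eta=(\log\kappa)^{-3}$. Given a rational $d\in\mathcal D_\kappa$, let $L=\{a:d_a>\eta\}$ and $d_L=\sum_{a\in L}d_a$. Write
\[
\widetilde H_N(\sigma)=\sum_{a\in L}\mathcal H_N(\{i:\sigma_i=a\})+Y(\sigma).
\]
Since $W_\kappa(t)=0$, the expected maximum of the sum over configurations with $d(\sigma)=d$ is at most $Ntd_L+o(N)$. The remainder $Y(\sigma)$ is centered Gaussian, with
\[
\frac1N\operatorname{Var}Y(\sigma)=\Bigl(1-\frac2\kappa\Bigr)\sum_{a\notin L}d_a^2+\frac1{\kappa^2}\le v+\sum_{a\notin L}\delta_a^2 .
\]
Here we used $\sum_{a\notin L}\delta_a\le0$, which holds because $\eta\ge1/\kappa$. Applying Jensen's inequality to $Y$ alone, we obtain
\[
F(\beta,d)\le F^\ann(\beta)-K(d)+\beta td_L+\frac{\beta^2}2\sum_{a\notin L}\delta_a^2 .
\]
For $a\in L$ we have $j(d_a)\ge d_a(\log(\kappa\eta)-1)$, and for $a\notin L$ we have $j(d_a)\ge\delta_a^2/(2\eta)$. When $\kappa$ is large, $\beta t\le\log(\kappa\eta)-1$ and $\beta^2\le1/\eta$. Thus $F(\beta,d)\le F^\ann(\beta)$ for all $d$. Also $\beta<\bmom$, so $F^\bal(\beta)=F^\ann(\beta)$ and the symmetry is preserved. Hence $\hb\ge(\log\kappa)/t'$.

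Letting $t\uparrow w$ in Step 2 and $t'\downarrow w$ in Step 3 completes the proof.
\end{proof}

\appendix

\section{Deferred proofs}\label{sec:deferred}

This appendix proves Lemma~\ref{lem:numbers}. Its only numerical inputs are the displayed values of elementary functions and of $\Phi$. For $\rho\in[0,1)$, write
\[
s=\sqrt{1-\rho^2},\qquad\tilde s=\sqrt{1-\rho^2/4},\qquad\theta=\arccos(\rho/2),\qquad k=\frac s{\sqrt8\,\tilde s}.
\]
Let $\Phi_2(\cdot,\cdot;\rho)$ be the distribution function of two standard normals with correlation $\rho$. Let $\xi,\xi'$ be standard normals with correlation $-\rho/2$, and let $Q=\{\xi>0,\xi'>0\}$.

\begin{lemma}\label{lem:formula}
We have
\[
q_4'(\rho)=\frac2{\pi^3s}\Bigl(\arccos^2(-\rho)+\arccos^2(-\tfrac13)-\arccos^2(\tfrac\rho3)\Bigr)+\alpha(\rho),
\qquad
\alpha(\rho):=\frac8{\pi\tilde s}\,\e\bigl[\Phi_2(k\xi,k\xi';\rho);Q\bigr].
\]
\end{lemma}

\begin{proof}
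We use Plackett's identity \cite{Pla54}. It states that the derivative of a centered Gaussian orthant probability in the covariance of two coordinates equals their joint density at the origin, times the conditional probability that the other coordinates are positive given that these two vanish.

We also use the following fact, which is read off from the inverse covariance matrix. Let $(y_1,y_2)$ be standard normals with correlation $\gamma$, and let $(y_1',y_2')$ be a $\rho$-correlated copy. Given $y_1=y_2'=0$, the pair $(y_2,y_1')$ has correlation $-\gamma\rho$ and common variance $(1-\gamma^2)(1-\rho^2)/(1-\gamma^2\rho^2)$.

Put $Y_a=g_1-g_a$ and $Y_a'=g_1'-g_a'$ for $a=2,3,4$. Then $q_4=\frac{16}3\p(Y>0,Y'>0)-\frac13$. There are three pairs $(Y_a,Y_a')$ with covariance $2\rho$, and six pairs $(Y_a,Y_b')$ with covariance $\rho$. Hence
\[
q_4'(\rho)=\frac8\pi\Bigl(\frac{P_1}s+\frac{P_2}{\tilde s}\Bigr),
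\]
where $P_1$ and $P_2$ are the conditional probabilities that the remaining four coordinates are positive, given $Y_2=Y_2'=0$ and $Y_2=Y_3'=0$ respectively.

Given $Y_2=Y_2'=0$, the pair $(Y_3,Y_4)$ has correlation $1/3$, and $(Y_3',Y_4')$ is a $\rho$-correlated copy of it. Two centered normals with correlation $r$ are both positive with probability $\arccos(-r)/(2\pi)$. A second use of Plackett's identity gives
\[
4\pi^2\frac{dP_1}{d\rho}=\frac{2\arccos(-\rho)}{\sqrt{1-\rho^2}}+\frac{2\arccos(\rho/3)}{3\sqrt{1-\rho^2/9}},
\qquad4\pi^2P_1\big|_{\rho=0}=\arccos^2(-\tfrac13).
\]
Integrating yields the first term of the lemma. This formula for $P_1$ is classical; see \cite{Che69}.

For $P_2$, write $Y_4=(Y_2+Y_3)/3-(2/\sqrt3)\omega$, and similarly for $Y_4'$. Here $\omega,\omega'$ are standard normals with correlation $\rho$, independent of $(Y_2,Y_3,Y_2',Y_3')$. By the fact above with $\gamma=1/2$, the conditional law of $(Y_3,Y_2')$ is that of $2\sqrt3\,k(\xi,\xi')$. So $P_2=\p(Q,\ \omega<k\xi,\ \omega'<k\xi')$.
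\end{proof}

Let $t_i=i\pi/16$ for $0\le i\le8$. The functions $A,U$ and the weights $\nu_i$ in the following table are defined in the two proofs below. Each entry is a lower bound.
\[
\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\\hline
A(t_i)&.2450&.2400&.2367&.2348&.2339&.2335&.2333&.2327&.2307\\
U(t_i)&.8799&.8580&.8311&.7985&.7600&.7151&.6640&.6069&.5443\\
\nu_i&.02320&.08484&.12238&.15034&.17378&.19438&.21299&.23009&.12043
\end{array}
\]

\begin{lemma}\label{lem:alpha}
We have $\alpha(\rho)\ge0.23$ for all $\rho\in[0,1)$.
\end{lemma}

\begin{proof}
For $y,y'\ge0$, Plackett's identity and $e^{-x}\ge1-x$ give
\begin{align*}
\Phi_2(y,y';\rho)-\Phi(y)\Phi(y')
&\ge\int_0^\rho\Bigl(1-\frac{y^2+y'^2-2ryy'}{2(1-r^2)}\Bigr)\frac{dr}{2\pi\sqrt{1-r^2}}\\
&=\frac1{2\pi}\Bigl(\arcsin\rho-\frac{\rho(y^2+y'^2)}{2s}+\frac{yy'}s-yy'\Bigr).
\end{align*}
Combining this with $\sqrt{2\pi}\,(\Phi(y)-\frac12)\ge y(1-y^2/6)_+$, we get
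\[
\Phi_2(y,y';\rho)\ge\frac{\arccos(-\rho)}{2\pi}+\frac{y+y'-(y^3+y'^3)/6}{2\sqrt{2\pi}}+\frac{2yy'-\rho(y^2+y'^2)}{4\pi s}-\frac{yy'(y^2+y'^2)}{12\pi}.
\]
With $r=-\rho/2$, integration in polar coordinates gives
\begin{gather*}
\p(Q)=\frac\theta{2\pi},\qquad\e[\xi;Q]=\frac{1+r}{2\sqrt{2\pi}},\qquad\e[\xi^2;Q]=\frac{\theta+r\tilde s}{2\pi},\qquad\e[\xi\xi';Q]=\frac{r\theta+\tilde s}{2\pi},\\
\e[\xi^3;Q]=\frac{(1+r)^2(2-r)}{2\sqrt{2\pi}}\le\frac{\tilde s}{\sqrt{2\pi}}.
\end{gather*}
Since $r\le0$, we also have $\e[\xi^3\xi';Q]\le\e\xi_+^3\,\e\xi'_+=1/\pi$. Using $s\le\tilde s^2$, the cubic and quartic terms together reduce $\alpha$ by at most
\[
\Bigl(\frac1{24\sqrt2\,\pi^2}+\frac1{48\pi^3}\Bigr)\frac{s^3}{\tilde s^3}\le0.0037\,\frac{s^3}{\tilde s^3}.
\]
Set $\rho=\cos t$ and $\psi(\rho)=\theta/\tilde s$. Collecting terms, we find $\alpha(\rho)\ge A(t)+(s/\tilde s^3)E(\rho)$, where
\[
A(t)=\frac2{\pi^3}(\pi-t)\,\psi(\cos t)+\frac{\sin t}{\sqrt2\,\pi^2(1+\frac12\cos t)},
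\qquad
E(\rho)=\frac{(1+\rho^2/2)\tilde s-\frac32\rho\theta}{4\pi^3}-0.0037s^2 .
\]
Since $s\le\tilde s^3$, this implies $\alpha\ge A+\min\{E,0\}$.

The second term of $A$ is concave on $[0,\pi/2]$. For the first term, the representation $\psi(\rho)=\int_0^\infty(1+\rho x+x^2)^{-1}dx$ shows that $-\frac12\le\psi'\le0$ and $\psi''\le\pi/8$. Hence
\[
A''(t)\le\frac2{\pi^2}\Bigl(\frac\pi8\sin^2t+\frac12\cos t\Bigr)\le0.112 .
\]
So on each $[t_i,t_{i+1}]$, the function $A$ is at least the smaller endpoint value minus $0.112(\pi/16)^2/8<0.00055$.

The derivative $E'(\rho)=\frac3{8\pi^3}(\rho\tilde s-\theta)+0.0074\rho$ is increasing, so $E$ is convex. We have $E(0.77)>-0.00281$ and $0<E'(0.77)<0.0001$. Thus $E>-0.0029$ everywhere. Moreover $E'(0.6)<0$, so $E$ decreases on $[0,0.6]$, and
\[
E(\cos t_7)>0,\qquad E(\cos t_6)>-0.0011,\qquad E(\cos t_5)>-0.0023 .
\]
Together with the table, these bounds show that $\alpha+0.00055$ is at least
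\[
0.2307,\qquad0.2327-0.0011,\qquad0.2333-0.0023,\qquad0.2335-0.0029
\]
on $[t_7,t_8]$, $[t_6,t_7]$, $[t_5,t_6]$ and $(0,t_5]$ respectively. Each of these numbers exceeds $0.23055$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:numbers}]
For $t\in[0,\pi/2]$, let
\[
G(t)=\frac2{\pi^3}\Bigl((\pi-t)^2+\arccos^2(-\tfrac13)-\arccos^2(\tfrac{\cos t}3)\Bigr)+0.23\sin t,
\qquad T(t)=\frac{\sin t}t,\qquad U=\sqrt{GT}.
\]
Lemmas~\ref{lem:formula} and~\ref{lem:alpha} give $q_4'(\cos t)\ge G(t)/\sin t$. Therefore
\[
\int_0^1\sqrt{q_4'(\rho)}\,d\rho\ge\int_0^{\pi/2}\sqrt t\;U(t)\,dt .
\]

We claim that $U$ is concave. Since
\[
\frac{2U''}U=\frac{G''}G+\frac{T''}T-\frac12\Bigl(\frac{G'}G-\frac{T'}T\Bigr)^2,
\]
it suffices to show that $G''/G+T''/T\le0$. The function $\arccos^2$ is convex and decreasing on $[0,1]$, so $t\mapsto\arccos^2(\frac13\cos t)$ is convex. Hence $G''\le4/\pi^3-0.23\sin t$. Also $T''(t)=-\int_0^1y^2\cos(ty)\,dy\le0$. For $t\ge0.6$, both second derivatives are nonpositive. For $t\le0.6$, we have $G\ge0.49$, so $G''/G<0.27$, while $T''/T\le-\frac13\cos0.6<-0.27$. This proves the claim.

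Thus $U$ lies above its piecewise linear interpolant at the points $t_i$. Integrating the interpolant against $\sqrt t$ gives $\sum_i\nu_iU(t_i)$. With $\ell=\frac4{15}(\pi/16)^{3/2}$, the weights are
\[
\nu_0=\ell,\qquad\nu_i=\ell\bigl((i+1)^{5/2}-2i^{5/2}+(i-1)^{5/2}\bigr)\ \ (1\le i\le7),\qquad\nu_8=\ell\bigl(\tfrac52\,8^{3/2}-8^{5/2}+7^{5/2}\bigr).
\]
The table gives $\sum_i\nu_iU(t_i)\ge0.9326$, which is the first assertion.

For the second assertion, let $f(z)=\varphi(z-2)\Phi(z)^5$, an entire function. We have $|\varphi(x+\mathrm iy)|=e^{y^2/2}\varphi(x)$ and $|\Phi(x+\mathrm iy)|\le e^{y^2/2}\Phi(x)$, so $\int|f(x+\mathrm iy)|\,dx\le e^{3y^2}$. Shifting the contour and optimizing over $y$ gives $|\int f(x)e^{-\mathrm i\omega x}dx|\le e^{-\omega^2/12}$. By Poisson summation,
\[
\Bigl|p_6(2)-\frac12\sum_{n\in\mathbb Z}f(n/2)\Bigr|\le2\sum_{n\ge1}e^{-4\pi^2n^2/3}<10^{-5}.
\]
For $n=-1,0,\dots,13$, the numbers $10^5f(n/2)$ are at most
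\[
5,\ 169,\ 2048,\ 10201,\ 24917,\ 35559,\ 34127,\ 24035,\ 12937,\ 5399,\ 1753,\ 444,\ 88,\ 14,\ 2 .
\]
The remaining values of $f(n/2)$ add up to less than $10^{-5}$. The whole sum is therefore below $1.517$, and $p_6(2)\le0.7586$.
\end{proof}

\end{document}
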